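\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,margin=1in]{geometry}
\numberwithin{equation}{section}
\allowdisplaybreaks
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\bA}{\overline{\mathcal{A}}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\osp}{\mathfrak{osp}(1|2)}
\newcommand{\sd}{\mathbin{\triangle}}

\title{The complete symmetry algebra of the superintegrable model\\ with reflections on $S^{n-1}$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent The symmetries of the superintegrable model with reflections on the $(n-1)$-sphere are determined for all $n\geq3$ and all complex parameters. An explicit basis and a complete set of quadratic relations are obtained for the algebra generated by the intermediate Casimir operators. This algebra is always a proper quotient of the higher rank Bannai-Ito algebra. The missing relations are generated by one family of Casimir relations, unless all the parameters equal $\pm1/2$. In that case exactly $\sum_{k\geq4}\binom nk$ one-dimensional factors must also be removed. A presentation of the diagonal centralizer of $\osp(1|2)$ in its $n$-fold tensor product is obtained at the same time.
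\end{abstract}

\section{Introduction}

This paper describes by generators and relations the symmetry algebra of the superintegrable model with reflections on $S^{n-1}$, in every dimension and with no restriction on the parameters.

The model was introduced by De Bie, Genest, Lemay and Vinet \cite{DGLV}, after the cases of $S^2$ and $S^3$ had been treated in \cite{GVZ,S3}. They showed that the intermediate Casimir operators $Q_A$ of $n$ copies of $\osp(1|2)$ are conserved and obey the relations of the higher rank Bannai-Ito algebra. That algebra had been defined by De Bie, Genest and Vinet \cite{DGV}, who also found two families of Casimir elements and computed their values in the Dirac-Dunkl realization. Its connection with tensor products was developed in \cite{DGVV} and by Cramp\'e, Vinet and Zaimi \cite{CVZ}, who constructed a homomorphism to the diagonal centralizer of $\osp(1|2)$. These results provide symmetries and relations. They do not say whether all of either have been found.

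For $\mathfrak{sl}(2)$ such questions have been answered. Cramp\'e, Gaboriaud, Poulain d'Andecy and Vinet \cite{CGPV} proved that the diagonal centralizer is an explicit quotient of the higher rank Racah algebra, and Feigin and Hakobyan \cite{FH} gave a basis and a presentation of the algebra generated by the Dunkl angular momenta and the reflections. For $\osp(1|2)$, Oste \cite{Oste} found generators of the supercentralizer in the product of a rational Cherednik algebra and a Clifford algebra. The generation statement of Section 4 is a scalar counterpart of his theorem. It is pointed out in \cite{DLO} that the commutation relations of his generators give a full presentation only in dimension three; see also \cite{CDO} on the relations of these algebras. To our knowledge, no presentation of the algebra generated by the $Q_A$ was available for general $n$. It is not a special case of \cite{FH}, because this algebra does not contain the reflections $R_i$.

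We give such a presentation here, together with a basis, and we determine exactly what must be added to the Bannai-Ito relations. The result is the $\osp(1|2)$ analog of the theorem of \cite{CGPV}. The basis comes from the method of leading terms and standard monomials, familiar from the Grassmannian of planes \cite{Sturmfels}.

The model is recalled and the results are stated in Section 2. The quadratic relations are derived from $\osp(1|2)$ in Section 3. The basis and the full set of symmetries are obtained in Section 4, and the relations are shown to be complete in Section 5. The comparison with the Bannai-Ito algebra occupies Section 6. A short conclusion follows.

\section{The model on $S^{n-1}$ and its symmetries}

Let $n\geq3$, $[n]=\{1,\dots,n\}$ and $\mu_1,\dots,\mu_n\in\C$. On the sphere $\sum s_i^2=1$ consider
\begin{align}
H=-\sum_{i<j}(s_i\partial_{s_j}-s_j\partial_{s_i})^2+\sum_{i=1}^n\frac{\mu_i}{s_i^2}(\mu_i-R_i),
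\end{align}
where $R_i$ is the reflection $s_i\mapsto-s_i$. Put $R_A=\prod_{i\in A}R_i$, $\nabla_i=\partial_{s_i}-\frac{\mu_i}{s_i}R_i$ and $L_{ij}=s_i\nabla_j-s_j\nabla_i$. The conserved quantities of \cite{DGLV} are
\begin{align}\label{QA}
Q_A=\Big(\frac{|A|-1}{2}+\sum_{i\in A}\mu_iR_i-\sum_{\substack{i<j\\ i,j\in A}}L_{ij}R_i\cdots R_{j-1}\Big)R_A,\qquad A\subset[n].
\end{align}
We write $Q_{ij}$ for $Q_{\{i,j\}}$, and so on, and denote by $\cB$ the algebra generated by the $Q_A$. It lies in the algebra $\mathcal D$ of all operators $\sum_{W\subset[n]}Y_WR_W$, where the $Y_W$ are differential operators on the sphere, of any order, with rational coefficients.

\begin{theorem}\label{T1}
The commutant of $H$ in $\mathcal D$ is generated by the $Q_{ij}$ and the $R_i$. The algebra $\cB$ is the set of elements of $\mathcal D$ that commute with $H$ and with the involution $\sum_is_iR_1\cdots R_{i-1}$.
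\end{theorem}

Call a sequence $A_1,\dots,A_r$ ($r\ge0$) of subsets of $[n]$, each with at least two elements, \emph{standard} if for all $p<r$
\begin{align}\label{std}
\min A_p\leq\min A_{p+1},\qquad \max A_p\leq\max A_{p+1},\qquad \{k\in A_{p+1}:\min A_{p+1}<k<\max A_p\}=\emptyset .
\end{align}
The product $Q_{A_1}\cdots Q_{A_r}$ is then a \emph{standard monomial}. In all the presentations below the generators are the $Q_A$, with the conventions $Q_\emptyset=-\frac12$ and $Q_i=\mu_i$. The symmetric difference is denoted by $\sd$.

\begin{theorem}\label{T2}
The standard monomials form a basis of $\cB$. A complete set of defining relations of $\cB$ is
\begin{align}\label{T}
\sum_{C\subset T}(-1)^{|C|}\,Q_{A\sd C}\,Q_{B\sd C}=0,\qquad A,B,T\subset[n],\quad |T|=3 .
\end{align}
\end{theorem}

The higher rank Bannai-Ito algebra $\cA$ is defined \cite{DGV} by the relations
\begin{align}\label{BI}
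\{Q_A,Q_B\}=Q_{A\sd B}+2Q_{A\cap B}Q_{A\cup B}+2Q_{A\setminus B}Q_{B\setminus A},\qquad A,B\subset[n].
\end{align}
Let $\bA$ be its quotient by the Casimir relations
\begin{align}\label{Cas}
Q_A^2=\sum_{\substack{i<j\\ i,j\in A}}Q_{ij}^2-(|A|-2)\sum_{i\in A}\mu_i^2+\frac{(|A|-1)(|A|-2)}{8},\qquad |A|\geq3 .
\end{align}
We shall also need, for distinct $i,j,k,l$, the relations
\begin{align}\label{Pf}
Q_{ij}Q_{kl}+Q_{ik}Q_{jl}+Q_{il}Q_{jk}=\mu_iQ_{jkl}+\mu_jQ_{ikl}+\mu_kQ_{ijl}+\mu_lQ_{ijk}+\tfrac12Q_{ijkl}.
\end{align}
Both \eqref{Cas} and \eqref{Pf} were observed in \cite{DGV} to hold in the Dirac-Dunkl realization.

\begin{theorem}\label{T3}
Let $d_n=\sum_{k=4}^n\binom nk$.
\begin{enumerate}
\item[(i)] The natural surjection $\cA\to\cB$ is not injective, for any $n\geq3$ and any parameters.
\item[(ii)] If at least one $\mu_i$ is different from $\pm\frac12$, then $\bA\to\cB$ is an isomorphism.
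\item[(iii)] If every $\mu_i$ equals $\pm\frac12$, then $\bA\cong\cB\times\C^{d_n}$, and $\bA\to\cB$ is the first projection.
\item[(iv)] For all parameters, \eqref{BI}, \eqref{Cas} and \eqref{Pf} are defining relations of $\cB$.
\end{enumerate}
\end{theorem}

In the range $\mu_i\geq0$ of \cite{DGLV}, the only exceptional point is thus $\mu_1=\dots=\mu_n=\frac12$.

\section{Quadratic relations from $\osp(1|2)$}

We treat two cases together. In the first, $\Lambda=\C$ and the $\mu_i$ are numbers. In the second, called universal, $\Lambda=\C[\mu_1,\dots,\mu_n]$ is a polynomial ring. Let $\cU$ be the $\Lambda$-algebra generated by $x_i,D_i,R_i$, $i\in[n]$, with the following relations. The $R_i$ are commuting involutions. For $j\neq i$, the elements $x_i,D_i$ anticommute with $x_j,D_j$ and commute with $R_j$. Finally,
\begin{align}
\{R_i,x_i\}=\{R_i,D_i\}=0,\qquad [D_i,x_i]=1+2\mu_iR_i .
\end{align}
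In the universal case, $\cU$ is the $n$-fold tensor power of the enveloping algebra of $\osp(1|2)$ with its grade involution adjoined, and $\mu_i$ is the Casimir element of the $i$-th factor.

The algebra $\cU$ is realized on $\mathbb R^n$ by
\begin{align}\label{real}
x_i=s_iR_1\cdots R_{i-1},\qquad D_i=\nabla_iR_1\cdots R_{i-1}.
\end{align}
It is spanned by the monomials $x^aD^bR_W$, with $a,b\in\mathbb N^n$ and $W\subset[n]$. Such a monomial is realized as $\pm s^a\partial^bR_{W'}$ plus terms of lower order, where $W\mapsto W'$ is a bijection for fixed $a,b$. Hence the monomials form a basis and \eqref{real} is faithful.

As in \cite{DGLV}, set
\begin{gather*}
x_A=\sum_{i\in A}x_i,\qquad D_A=\sum_{i\in A}D_i,\qquad E_A=\tfrac12\{x_A,D_A\},\\
S_A=\tfrac12([D_A,x_A]-1),\qquad Q_A=S_AR_A .
\end{gather*}
Explicitly,
\begin{align}\label{Qexp}
Q_A=\Big(\frac{|A|-1}{2}+\sum_{i\in A}\mu_iR_i+\sum_{\substack{i\neq j\\ i,j\in A}}D_ix_j\Big)R_A,
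\end{align}
which becomes \eqref{QA} under \eqref{real}. One has
\begin{align}\label{add}
x_A^2=\sum_{i\in A}x_i^2,\qquad D_A^2=\sum_{i\in A}D_i^2,\qquad E_A=\sum_{i\in A}E_i,
\end{align}
and the $\osp$ relations $[D_A,x_A^2]=2x_A$, $[D_A^2,x_A]=2D_A$. Thus $S_A$ and $R_A$ both anticommute with $x_A,D_A$, and they commute with $x_j,D_j$ for $j\notin A$. It follows that $Q_A$ and $Q_B$ commute when $A,B$ are nested or disjoint, and that $Q_A$ belongs to the centralizer
\begin{align}
\cZ=\{X\in\cU:[X,x_{[n]}]=[X,D_{[n]}]=0\}.
\end{align}

Let $t_i=t_i(A)\in\{0,1\}$ be the indicator of $i\in A$, and let $\sigma_i=(-1)^{t_i}$. A function of $A$ with values in a vector space is called \emph{quadratic} if it is a polynomial of degree at most two in the $t_i$. This is equivalent to the vanishing of all its third differences. Relations \eqref{T} therefore say that each function
\begin{align}
F_W(A)=Q_AQ_{A\sd W},\qquad W\subset[n],
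\end{align}
is quadratic. Relations \eqref{Cas} say that $F_\emptyset$ is quadratic, since they are the interpolation formula for a quadratic function from its values on sets with at most two elements.

\begin{lemma}\label{Lrel}
Relations \eqref{T}, \eqref{BI} and \eqref{Cas} hold in $\cZ$.
\end{lemma}

\begin{proof}
Let $B=A\sd W$. Then $R_Ax_BR_A=x_W-x_A$ and $R_AD_BR_A=D_W-D_A$. Since $\{D_A,x_W\}=\{D_W,x_A\}=2E_{A\cap W}$, we obtain
\begin{align}\label{FW}
F_W(A)R_W=S_A\,R_AS_BR_A=S_A^2-S_AD_Ax_W+S_Ax_AD_W+S_A(S_W+\tfrac12).
\end{align}
Drop the index $A$. From $S=Dx-E-\frac12=E-xD-\frac12$, $[S,E]=0$ and $(Dx)(xD)=x^2D^2+2xD$, one finds
\begin{align*}
Sx=Dx^2-(E+\tfrac12)x,\qquad SD=(E-\tfrac12)D-xD^2,\qquad S^2=S+E^2-2E+\tfrac34-x^2D^2 .
\end{align*}
By \eqref{add}, the elements $x,D,E,x^2,D^2$ are linear in the $t_i$. Hence $S,Sx,SD,S^2$ are quadratic, and so is \eqref{FW}. This proves \eqref{T} and \eqref{Cas}.

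The known relation \eqref{BI} follows. The function $G(A)=\{Q_A,Q_{A\sd W}\}$ is quadratic and is unchanged when the $\sigma_i$, $i\in W$, all change sign. It thus has no term $\sigma_i\sigma_j$ with $i\in W$ and $j\notin W$. Therefore $G(A)=G(A\cap W)+G(A\setminus W)-G(\emptyset)$, which is \eqref{BI}.
\end{proof}

\section{The centralizer and the constants of motion}

Order the exponents $(a,b)$ first by the total degree $|a|+|b|$, and then lexicographically according to
\begin{align}\label{lex}
(-a_1,b_1,-a_2,b_2,\dots,-a_n,b_n).
\end{align}
This is a well-ordering compatible with addition. The \emph{leading part} of a nonzero element of $\cU$ is the sum of its terms of largest exponent. By \eqref{Qexp}, the leading part of $Q_A$ is $\pm x_{\max A}D_{\min A}R_A$ when $|A|\geq2$. Reordering a product only creates signs and terms of lower degree. Hence, if all $|A_p|\geq2$, the leading part of $Q_{A_1}\cdots Q_{A_r}$ is $\pm x^aD^bR_W$, where
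\begin{align}\label{triple}
a_k=\#\{p:\max A_p=k\},\qquad b_k=\#\{p:\min A_p=k\},\qquad W=A_1\sd\cdots\sd A_r .
\end{align}
For any triple $(a,b,W)$, put $h_k=\sum_{l<k}(b_l-a_l)$ and let $\varepsilon_k\in\{0,1\}$ be the parity of $a_k+b_k+t_k(W)$. Call the triple \emph{admissible} if
\begin{align}\label{adm}
|a|=|b|\qquad\text{and}\qquad a_k+\varepsilon_k\leq h_k\quad\text{for all }k .
\end{align}

\begin{lemma}\label{Lbij}
Formula \eqref{triple} is a bijection from standard sequences to admissible triples.
\end{lemma}

\begin{proof}
Giving $a,b$ with $|a|=|b|=r$ amounts to giving the minima $i_1\leq\dots\leq i_r$ and the maxima $j_1\leq\dots\leq j_r$. One has $i_p<j_p$ for all $p$ if and only if $\#\{p:j_p\leq k\}\leq\#\{p:i_p<k\}$ for all $k$, that is, $a_k\leq h_k$. In this case $I_k=\{p:i_p<k<j_p\}$ is an interval with $h_k-a_k$ elements.

It remains to decide, for each $k$, which sets $A_p$ with $p\in I_k$ contain $k$. The last condition in \eqref{std} says that only the first $p$ of $I_k$ is allowed. The equality $W=A_1\sd\cdots\sd A_r$ says that the number of these sets has parity $\varepsilon_k$. There is exactly one choice if $\varepsilon_k\leq|I_k|$, and none otherwise.
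\end{proof}

\begin{lemma}\label{Ladm}
If $x^aD^bR_W$ occurs in the leading part of $X\in\cZ$, then $(a,b,W)$ is admissible.
\end{lemma}

\begin{proof}
Pass to the graded algebra of $\cU$ for the total degree. There the $x_i,D_i$ generate a ring $\cP$ in which variables with the same index commute and variables with different indices anticommute. This ring has no zero divisors. Let $X_W\in\cP$ be the coefficient of $R_W$ in the top degree part of $X$.

Commutation with $x_{[n]}^2$ and $D_{[n]}^2$ induces, up to constant factors, the derivations
\[
\delta_+:D_i\mapsto x_i\mapsto0,\qquad \delta_-:x_i\mapsto D_i\mapsto0
\]
of $\cP$. They generate a locally finite action of $\mathfrak{sl}(2)$, for which $x^aD^b$ has weight $|a|-|b|$. Both annihilate $X_W$, so $X_W$ has weight zero and $|a|=|b|$. For a monomial $m$ of even degree, $[x_l,mR_W]=2\varepsilon_l(m)\,x_lmR_W$ in the graded algebra, where $\varepsilon_l(m)$ is computed from the exponents of $m$ and from $W$. Hence
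\begin{align}\label{kappa}
\sum_l\kappa_lX_W=0,\qquad\text{where }\kappa_l\text{ is the linear map }m\mapsto\varepsilon_l(m)\,x_lm .
\end{align}

We shall use the following fact: if $Y\neq0$ has weight $h$ and $\delta_+Y=0$, then $h\geq0$ and $Y$ is not divisible by $x_k^{h+1}$. Indeed, $Y$ is a highest weight vector, so $h\geq0$ and $\exp(t\delta_-)Y$ has degree $h$ in $t$. But $\exp(t\delta_-)$ is an injective homomorphism $\cP\to\cP[t]$ that sends $x_k^{h+1}$ to $(x_k+tD_k)^{h+1}$, and degrees in $t$ add.

Fix $k$. Write $X_W=\sum mY_m$, where $m$ runs over the monomials in the variables of index less than $k$ and $Y_m$ involves the other variables. Let $m_0$ be the corresponding factor of $x^aD^b$, and put $Y=Y_{m_0}$. Among the $m$ that occur, $m_0$ is the largest for the lexicographic order \eqref{lex}. Acting on an index $l<k$, the maps $\delta_+$ and $\kappa_l$ raise the exponent of $x_l$. They thus lower $m$ in that order and cannot produce $m_0$. Taking the coefficient of $m_0$ in $\delta_+X_W=0$ and in \eqref{kappa} gives
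\[
\delta_+Y=0,\qquad \sum_{l\geq k}\kappa_lY=0 .
\]
Now $Y$ has weight $h_k$, and it is divisible by $x_k^{a_k}$ because $(a,b)$ is maximal. Therefore $a_k\leq h_k$.

Suppose that $a_k=h_k$ and $\varepsilon_k=1$. Let $d=a_k+b_k$ and let $Y^{(j)}$ be the component of $Y$ of degree $j$ in $x_k,D_k$. By the maximality of $(a,b)$, the component $Y^{(d+1)}$ is divisible by $x_k^{a_k+1}$. It is also annihilated by $\delta_+$, so it vanishes. The component of degree $d+1$ of $\sum_{l\geq k}\kappa_lY$ then reduces to $x_kY^{(d)}\neq0$, a contradiction.
\end{proof}

By Lemmas \ref{Lbij} and \ref{Ladm}, the leading part of any $X\in\cZ$ can be removed by subtracting a $\Lambda$-linear combination of standard monomials. By induction on the exponent, these monomials span $\cZ$. They are independent because their leading parts are, up to sign, distinct basis elements of $\cU$. Thus \emph{the standard monomials form a $\Lambda$-basis of $\cZ$}.

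Take $\Lambda=\C$. In the realization \eqref{real}, the $Q_A$ and $R_i$ commute with $\sum s_i^2$ and with the dilations. The elements of the algebra that they generate involve only the angular variables, and are determined by their restrictions to the sphere. Hence $\cB\cong\cZ$, and the first part of Theorem \ref{T2} is proved.

\begin{proof}[Proof of Theorem \ref{T1}]
The $R_i$ commute with $H$. So do the $Q_A$, because $H=S_{[n]}^2-S_{[n]}-\frac14(n-1)(n-3)$ on the sphere \cite{DGLV}. By \eqref{QA}, the algebra $\mathcal S$ generated by the $Q_{ij}$ and the $R_i$ contains the $L_{ij}$.

We argue as one does for the Laplacian \cite{Takeuchi}. Let $Y=\sum Y_WR_W$ have order $r$ and commute with $H$. The operator $-H$ is the Laplacian, which commutes with the reflections, plus terms of order zero. The terms of order $r+1$ in $[H,Y]=0$ therefore show that the symbol of order $r$ of each $Y_W$ Poisson commutes with the metric, that is, it is a Killing tensor. In constant curvature every Killing tensor is locally a polynomial, with constant coefficients, in Killing vectors \cite{Takeuchi,Thompson}. As our symbols are rational, each is a homogeneous polynomial of degree $r$ in the symbols of the rotations $s_i\partial_{s_j}-s_j\partial_{s_i}$ on the whole sphere. The $L_{ij}$ differ from these rotations by terms of order zero. We can thus lower the order of $Y$ by subtracting an element of $\mathcal S$, and $Y\in\mathcal S$ by induction.

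The involution in the statement is the restriction of $x_{[n]}$ to the sphere, so it commutes with $\cB$. Conversely, let $Y\in\mathcal S$ commute with it, and view $Y$ in $\cU$. By homogeneity, $Y$ commutes with $x_{[n]}$. Like the generators of $\mathcal S$, it commutes with $D_{[n]}^2$, and hence with $[D_{[n]}^2,x_{[n]}]=2D_{[n]}$. Thus $Y\in\cZ\cong\cB$.
\end{proof}

\section{Completeness of the relations}

Let $\mathcal T$ be the $\Lambda$-algebra defined by \eqref{T}. It maps onto $\cZ$. To finish the proof of Theorem \ref{T2} we must show that the standard monomials span $\mathcal T$. This property survives specialization of the $\mu_i$, so we work in the universal case.

\begin{lemma}\label{Ltwo}
In $\mathcal T$, every product $Q_AQ_B$ is a $\Lambda$-linear combination of standard monomials.
\end{lemma}

\begin{proof}
Let $V_W\subset\mathcal T$ be the span over $\C$ of the products $Q_AQ_B$ with $A\sd B=W$. The space $V_\emptyset$ is spanned by $1$, the $\mu_i^2$ and the $Q_{ij}^2$, which settles this case. Let now $W\neq\emptyset$, $u=\min W$, $v=\max W$ and $w=|W|$.

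We first show that $\dim V_W\leq1+\binom n2$. Composition with $F_W$ embeds the dual of $V_W$ in the space of scalar quadratic functions, which has dimension $1+n+\binom n2$. Since $Q_\emptyset$ and the $Q_k$ are central, each $\varphi$ in the image satisfies $\varphi(A)=\varphi(A\sd W)$ for $|A|\leq1$. On the other hand, the functions
\[
\varphi=\sum_{k\in W}c_k\sigma_k+\sum_{k\notin W}c_k\sigma_u\sigma_k
\]
change sign under $A\mapsto A\sd W$. If such a function lies in the image, it vanishes for $|A|\leq1$. Then $2c_k=\varphi(\emptyset)-\varphi(\{k\})=0$ for $k\neq u$, and so $c_u=0$ too. The image thus meets an $n$-dimensional subspace trivially, which proves the bound.

Next consider the unordered pairs $\{A,B\}$ with $A\sd B=W$ in which either one set has at most one element, or the two sets form a standard sequence. The corresponding products are, up to nonzero constants, distinct products of a monomial in the $\mu_i$ and a standard monomial. They are independent over $\C$, since their images in $\cZ$ are. It suffices to show that there are $1+\binom n2$ of them. Below, $\mathbf 1_{(\cdot)}$ is $1$ if the condition holds and $0$ otherwise.

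The pairs of the first kind are $\{\emptyset,W\}$ and $\{\{k\},W\sd\{k\}\}$. Their number is $n+1-\mathbf 1_{w\leq2}$. By the proof of Lemma \ref{Lbij}, the standard pairs correspond to the choices of $i_1\leq i_2$ and $j_1\leq j_2$, with $i_p<j_p$, such that $\varepsilon_k=0$ for all $k$ outside the two open intervals $(i_p,j_p)$. There are two cases.
\begin{itemize}
\item If $i_2<j_1$, the conditions are $i_2\neq u$, $j_1\neq v$, $i_1=\min(i_2,u)$ and $j_2=\max(j_1,v)$. This gives $\binom n2-(n-u)-(v-1)+\mathbf 1_{w\geq2}$ pairs.
\item If $j_1\leq i_2$, the conditions are $i_1=u$, $j_2=v$, and either $j_1=i_2\notin W$, or $j_1<i_2$ are consecutive elements of $W$. This gives $(v-u+1-w)+\max(w-3,0)$ pairs.
\end{itemize}
The three numbers add up to $1+\binom n2$ in each of the cases $w=1$, $w=2$ and $w\geq3$.
\end{proof}

Let $|A|,|B|\geq2$. The coefficients in Lemma \ref{Ltwo} can be read in $\cZ$, where the standard monomials are independent. Comparing leading parts there, we get in $\mathcal T$
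\begin{align}\label{straight}
Q_AQ_B=\pm Q_{A'}Q_{B'}+(\text{a combination of standard monomials of smaller exponent}),
\end{align}
where $A',B'$ is the standard pair with the same triple \eqref{triple} as $A,B$.

Consider a product $Q_{A_1}\cdots Q_{A_r}$ with all $|A_p|\geq2$, and argue by induction on its exponent $(a,b)$. If the product is not standard, apply \eqref{straight} to two adjacent factors $Q_AQ_B$ that violate \eqref{std}. The induction hypothesis covers the smaller terms, so we need only check that the replacements $(A,B)\mapsto(A',B')$ terminate. If the minima or the maxima of $A,B$ are out of order, the replacement lowers the total number of inversions in the sequences $(\min A_p)$ and $(\max A_p)$. Otherwise $A'=A\sd K$ and $B'=B\setminus K$, where $K=\{k\in B:\min B<k<\max A\}\neq\emptyset$. This leaves both sequences unchanged and lowers $\sum_pp|A_p|$. The process therefore stops, and Theorem \ref{T2} is proved.

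\section{Comparison with the Bannai-Ito algebra}

We begin with Theorem \ref{T3}(i). Let $\alpha+\beta=-\frac12$, and let $\tau_i\neq0$ satisfy $\alpha\tau_i+\beta\tau_i^{-1}=\mu_i$. Then
\begin{align}\label{char}
\chi(Q_A)=\alpha\prod_{i\in A}\tau_i+\beta\prod_{i\in A}\tau_i^{-1}
\end{align}
is a character of $\cA$. Indeed, for commuting quantities \eqref{BI} says that $Q_{P\cup C}Q_{P'\cup C}-Q_CQ_{P\cup P'\cup C}$ does not depend on $C$ when $P,P',C$ are disjoint, and this is immediate for \eqref{char}. Take $\alpha=\frac12$ and $\beta=-1$. The two possible values of $\tau_i$ have product $-2$, so we may choose $|\tau_i|^2\geq2$. Then
\[
\sum_{A\subset\{1,2,3\}}(-1)^{|A|}\chi(Q_A)^2=\Big(\frac14-\frac1{\tau_1^2\tau_2^2\tau_3^2}\Big)\prod_{i=1}^3(1-\tau_i^2)\neq0 .
\]
Thus $\chi$ violates \eqref{T} and does not factor through $\cB$. This proves (i).

For the other parts we work in $\bA$, over either ring $\Lambda$. We shall show that the kernel of $\bA\to\cZ$ is generated by central idempotents, and then count its characters.

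\subsection{The kernel}

Relation \eqref{BI} implies that $Q_A$ and $Q_B$ commute when $A,B$ are nested or disjoint. Applying it to the inner bracket of $[Q_A^2,Q_W]=[Q_A,\{Q_A,Q_W\}]$ then gives
\begin{align}\label{comm}
[Q_A,Q_{A\sd W}]=[Q_A^2,Q_W].
\end{align}
As in the description of the Askey-Wilson algebras by punctured spheres \cite{CL}, it is convenient to add one point. Let $N=[n+1]$ and put $Q_{N\setminus A}=Q_A$. For a partition of $N$ into blocks $P,P',C,C'$, relation \eqref{BI} reads
\begin{align}\label{BI4}
\{Q_{P\cup C},Q_{P'\cup C}\}=Q_{P\cup P'}+2Q_CQ_{C'}+2Q_PQ_{P'} .
\end{align}
This is invariant under the double transpositions of the four blocks, so it holds whichever block contains $n+1$. Here and below, blocks may be empty.

Put $f(A)=Q_A^2-\frac14$. By \eqref{Cas}, $f$ is quadratic on the subsets of $[n]$, and $f(\emptyset)=0$. It is thus a combination of the functions $t_i$ and $t_i+t_j-2t_it_j$. Equivalently,
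\begin{align}\label{cut}
f(A)=\sum_{i\in A,\ j\in N\setminus A}c_{ij}\qquad(A\subset N)
\end{align}
for some elements $c_{ij}=c_{ji}$ of $\bA$.

For a partition of $N$ into blocks $N_a$, write $N_I=\bigcup_{a\in I}N_a$, $m_a=Q_{N_a}$ and $K_{ab}=Q_{N_a\cup N_b}$. The \emph{block algebra} of the partition is the subalgebra generated by the $Q_{N_I}$. The $m_a$ are central in it. When there are five blocks, we define, for $\{a,b,c,d,e\}=[5]$,
\begin{align}\label{z}
z_e=K_{ab}K_{cd}+K_{ac}K_{bd}+K_{ad}K_{bc}-\sum_{l\neq e}m_lK_{le}-\tfrac12m_e .
\end{align}
Relations \eqref{Pf} are the equations $z_5=0$ in which $N_1,\dots,N_4$ are singletons of $[n]$.

\begin{lemma}\label{Lker}
The kernel of $\bA\to\cZ$ is the ideal $J$ generated by the elements \eqref{z} of all partitions into five blocks.
\end{lemma}

\begin{proof}
For $C\subset U\subset N$, put $g_U(C)=Q_CQ_{U\setminus C}=g_U(U\setminus C)$. With $U=N\setminus N_5$ one has
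\begin{align}\label{zg}
z_5=\frac12\sum_{I\subset[4]}(-1)^{|I|}g_U(N_I)=\sum_{I\subset[3]}(-1)^{|I|}g_U(N_I).
\end{align}
We may label $N_1,\dots,N_4$ so that $n+1\notin N_1\cup N_2\cup N_3$. On subsets of $U\cap[n]$, the function $g_U$ agrees with $F_W$, where $W$ is whichever of $U$ and $N\setminus U$ lies in $[n]$. Since $F_W$ is quadratic in $\cZ$, the element $z_5$ maps to zero.

Conversely, take $N_1$ and $N_2$ to be singletons in \eqref{zg} and let $N_3$ vary. Modulo $J$, the second differences of $g_U$ are then constant, so $g_U$ is quadratic. By \eqref{BI} and \eqref{comm},
\[
F_W(A)=\tfrac12[Q_A^2,Q_W]+\tfrac12Q_W+g_W(A\cap W)+g_{N\setminus W}(A\setminus W).
\]
Hence \eqref{T} holds in $\bA/J$, and Section 5 provides an inverse to $\bA/J\to\cZ$.
\end{proof}

\subsection{Idempotents}

\begin{lemma}\label{Lfive}
Let $\pi$ be a partition into five blocks. The element $\theta_\pi=-m_az_a$ does not depend on $a$ and is a central idempotent of the block algebra. Moreover,
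\[
z_a=-4m_a\theta_\pi,\qquad (K_{ab}-2m_am_b)\theta_\pi=0,\qquad f(N_I)\theta_\pi=0\quad(I\subset[5]).
\]
\end{lemma}

\begin{proof}
For $\{a,b,c,d,e\}=[5]$ we have $[K_{ab},K_{cd}]=0$, and \eqref{BI4} and \eqref{cut} give
\begin{gather}
\{K_{ab},K_{bc}\}=K_{ac}+2m_bK_{de}+2m_am_c,\label{K1}\\
K_{ab}^2+K_{bc}^2+K_{ac}^2=K_{de}^2+m_a^2+m_b^2+m_c^2-\tfrac14.\label{K2}
\end{gather}
By \eqref{cut} also, $\sum_{c\neq a}f(N_a\cup N_c)=2f(N_a)+\sum_{c\neq a}f(N_c)$, which is central in the block algebra. With \eqref{comm} this yields
\[
y_{ab}:=\sum_{c\neq a,b}[K_{ac},K_{bc}]=\sum_{c\neq a}[K_{ac}^2,K_{ab}]=0 .
\]
The identity $[X,\{Y,Z\}]=[\{X,Y\},Z]+[\{X,Z\},Y]$ and \eqref{K1} give
\[
2[K_{12},K_{13}K_{24}]=[K_{23},K_{24}]+[K_{14},K_{13}]+2m_1[K_{45},K_{24}]+2m_2[K_{35},K_{13}].
\]
Adding the same formula with $3$ and $4$ exchanged, and using \eqref{z}, we find
\[
[K_{12},z_5]=m_1y_{52}+m_2y_{51}=0 .
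\]
By symmetry, $z_5$ commutes with $K_{ab}$ for $a,b\leq4$. By \eqref{K2} it then commutes with $K_{15}^2$.

In the next computation $a$ runs over $\{2,3,4\}$, and $b,c$ are the two other elements of this set. By \eqref{K1} and \eqref{K2},
\begin{align*}
\{K_{15},z_5\}&=\sum_a(K_{a5}+2m_1K_{bc}+2m_am_5)K_{bc}-\sum_am_a(K_{1a}+2m_5K_{bc}+2m_1m_a)\\
&\qquad-2m_1K_{15}^2-m_5K_{15}\\
&=z_1+2m_1\Big(\sum_aK_{bc}^2-K_{15}^2-\sum_am_a^2+\tfrac14\Big)=z_1 .
\end{align*}
Hence $[K_{15},z_1]=[K_{15}^2,z_5]=0$. By symmetry, all the $z_a$ are central in the block algebra, and
\begin{align}\label{zz}
z_a=2K_{ab}z_b\qquad(a\neq b).
\end{align}

The five $z_a$ therefore have the same annihilator in the block algebra. Write $\equiv$ for congruence modulo this ideal. From \eqref{zz} we get $4K_{ab}^2\equiv1$ and $2K_{ab}K_{bc}\equiv K_{ac}$. Then \eqref{K2} gives $m_a^2+m_b^2+m_c^2\equiv\frac34$ for all triples, so $4m_a^2\equiv1$. Next, \eqref{K1} gives $m_bK_{de}\equiv-m_am_c$, that is, $K_{de}\equiv-4m_am_bm_c$. It follows that
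\[
K_{ac}\equiv2K_{ab}K_{bc}\equiv32\,m_am_cm_d^2m_e^2\equiv2m_am_c .
\]
In particular $K_{ab}K_{cd}\equiv(2m_am_b)(-4m_am_bm_e)\equiv-\frac12m_e$ and $m_lK_{le}\equiv\frac12m_e$. Substituting in \eqref{z}, we obtain $z_e\equiv-4m_e$. Finally, $m_az_a=2m_aK_{ab}z_b=m_bz_b$. Thus $\theta_\pi$ is well defined and $\theta_\pi\equiv1$. Since $\theta_\pi$ is a multiple of each $z_a$, all the assertions follow.
\end{proof}

For any partition and any distinct $c,d\in I$, relation \eqref{BI4} gives the recursion
\begin{align}\label{rec}
2m_cQ_{N_I}=\{Q_{N_{I\setminus\{d\}}},K_{cd}\}-Q_{N_{I\setminus\{c\}}}-2m_dQ_{N_{I\setminus\{c,d\}}} .
\end{align}
Induction on $|I|$ yields the following principle.
\begin{itemize}
\item[$(*)$] If $p$ commutes with $m_c$ and $K_{cd}$, and $4m_c^2p=p$, for all $c,d\in I$, then $p$ commutes with $Q_{N_I}$.
\end{itemize}

\begin{lemma}\label{Lcentral}
Each $\theta_\pi$ is central in $\bA$, and $f(A)\theta_\pi=0$ for all $A\subset N$.
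\end{lemma}

\begin{proof}
Consider first a partition into six blocks, and let $\theta_{ab}$ be the idempotent obtained by merging $N_a$ and $N_b$. For $a,b\leq5$, formula \eqref{zg} gives
\[
\theta_{ab}=-\frac{m_6}{4}\sum_{I\subset[5]}(-1)^{|I|}\big(\sigma_a(I)+\sigma_b(I)\big)\,g_{N\setminus N_6}(N_I).
\]
Any block can play the role of $N_6$. Hence, for distinct $a,b,c,d$,
\begin{align}\label{four}
\theta_{ab}+\theta_{cd}=\theta_{ac}+\theta_{bd}.
\end{align}
Consequently $p_a=\frac12(\theta_{ab}+\theta_{ab'}-\theta_{bb'})$ does not depend on $b,b'$, and $\theta_{ab}=p_a+p_b$.

Let $\gamma_{cd}$ be the sum of the $c_{ij}$ with $i\in N_c$ and $j\in N_d$, so that $2\gamma_{cd}=f(N_c)+f(N_d)-f(N_c\cup N_d)$. If $a\notin\{c,d\}$, we can choose $b,b'\notin\{a,c,d\}$, and Lemma \ref{Lfive} shows that
\[
[K_{cd},p_a]=0,\qquad\gamma_{cd}\,p_a=0 .
\]
The same lemma gives $(\gamma_{ca}+\gamma_{cb})\theta_{ab}=0$, whence $\gamma_{ca}p_a+\gamma_{cb}p_b=0$ for all distinct $a,b,c$. Applying this to the three pairs formed from three indices other than $c$, we get $\gamma_{ca}p_a=0$. Thus all the $\gamma_{cd}$ annihilate $p_a$, and $f(N_I)p_a=0$ for all $I\subset[6]$ by \eqref{cut}. By $(*)$, $p_a$ commutes with $Q_{N_I}$ when $a\notin I$, and hence for all $I$ by taking complements.

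We have proved that
\begin{align}\label{good}
[Q_A,\theta_\pi]=0,\qquad f(A)\theta_\pi=0
\end{align}
whenever $A$ becomes a union of blocks after one block of $\pi$ is split in two. This covers $A=\{i\}$. It also covers $A=\{i,j\}$ when $i,j$ lie in the same block of $\pi$, or when $\{i\}$ is a block. In the remaining case, split the block of $i$ into $N_1$ and $N_6=\{i\}$, and let $j\in N_2$. By \eqref{four},
\[
\theta_\pi=\theta_{16}=\theta_{26}+\theta_{13}-\theta_{23},
\]
and each term on the right falls under one of the cases just covered. So \eqref{good} holds for all $A=\{i,j\}$. It extends to all $A$ by \eqref{Cas} and by $(*)$ applied to the partition into singletons.
\end{proof}

In particular $(\mu_i^2-\frac14)\theta_\pi=0$ for every $i$. If $\Lambda=\C$ and some $\mu_i\neq\pm\frac12$, all the $\theta_\pi$ vanish, and $J=0$ by Lemma \ref{Lfive}. This proves Theorem \ref{T3}(ii).

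\subsection{The exceptional parameters}

In general, $J$ is generated by finitely many central idempotents. Hence $J=\bA\theta$ for one central idempotent $\theta$, and $\bA\cong\cZ\times J$. The elements $Q_A\theta$ generate $J$ over $\C$ and have square $\theta/4$. By \eqref{comm} they commute. Thus $J$ is a finite product of copies of $\C$, one for each character $\chi$ of $\bA$ such that $\chi(\theta_\pi)=1$ for some $\pi$. For these characters all the $\chi(Q_A)$ equal $\pm\frac12$.

Let us classify the solutions of \eqref{BI} with values $\pm\frac12$. They satisfy \eqref{Cas} automatically. Multiplying $\chi(Q_A)$ by $(-1)^{|A\cap K|}$, for a fixed $K\subset[n]$, preserves \eqref{BI} and changes the $\chi(z_a)$ only by signs. We may therefore assume that $\mu_i=-\frac12$ for all $i$. Write $\chi(Q_A)=-\frac12\eta(A)$, so that $\eta(\emptyset)=\eta(i)=1$. Denoting disjoint unions by juxtaposition, \eqref{BI} becomes
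\begin{align}\label{eta}
\eta(PC)\eta(P'C)+\eta(PP')=\eta(C)\eta(PP'C)+\eta(P)\eta(P').
\end{align}
Call $ij$ an edge if $\eta(ij)=-1$. By \eqref{rec}, this graph on $[n]$ determines $\eta$. For an edge $ij$, equation \eqref{eta} with $P=\{i\}$ and $P'=\{j\}$ forces
\[
\eta(iC)=\eta(jC),\qquad\eta(ijC)=-\eta(C).
\]
Taking $C=\{k\}$ shows that the connected components are complete graphs. If $ij$ and $kl$ were edges in different components, \eqref{eta} with $P=\{i,k\}$, $P'=\{j\}$, $C=\{l\}$ would read $-2=2$. The edges are therefore the pairs of a single subset $L\subset[n]$. Every $L$ occurs: in \eqref{char} take $\tau_k=\sqrt{-1}$ for $k\in L$, $\tau_k=1$ otherwise, and $\alpha=\bar\beta=\frac14(\sqrt{-1}-1)$. This gives
\[
\eta_L(A)=(-1)^{\binom{|A\cap L|}{2}} .
\]

Suppose that the corresponding character $\chi_L$ takes the value $1$ on $\theta_\pi$, and label the blocks so that $n+1\in N_5$. By Lemma \ref{Lfive}, $\eta_L(N_aN_b)=-\eta_L(N_a)\eta_L(N_b)$ for distinct $a,b\leq4$. Hence $|N_a\cap L|$ is odd for $a\leq4$, and $|L|\geq4$. Conversely, if $N_1,\dots,N_4$ are singletons contained in $L$, then $\chi_L(z_5)=\frac34+1+\frac14\neq0$.

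The factors of $J$ thus correspond to the $d_n$ subsets $L$ with $|L|\geq4$, which proves (iii). Each of these characters violates one of the relations \eqref{Pf}. These relations therefore generate $J$, which proves (iv) and completes the proof of Theorem \ref{T3}.

\section{Conclusion}

We have found all the differential-reflection operators with rational coefficients that commute with $H$, and we have given a basis and two presentations of the algebra generated by the intermediate Casimir operators. The first presentation consists of the single family \eqref{T}. The second shows that the Bannai-Ito relations never suffice, and that adding the Casimir relations \eqref{Cas} is enough except when $n\geq4$ and all the parameters equal $\pm\frac12$.

The arguments were also carried out with the $\mu_i$ as central indeterminates. They show that the centralizer $\cZ$ of the diagonal $\osp$ in the $n$-fold tensor product is a free $\C[\mu_1,\dots,\mu_n]$-module on the standard monomials. It is presented by \eqref{T}, or equivalently by \eqref{BI}, \eqref{Cas} and \eqref{Pf}. Without \eqref{Pf} one obtains $\cZ\times\C^{2^nd_n}$. The homomorphism from the universal Bannai-Ito algebra to the centralizer considered in \cite{CVZ} is thus surjective, and its kernel is generated by \eqref{Cas} and \eqref{Pf}.

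It would be interesting to find the analogs of \eqref{T} for the $q$-deformed Bannai-Ito algebra and for the Dirac-Dunkl operators of non-Abelian reflection groups.

\end{document}
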